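\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RKHS}{\mathcal{H}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\symV}{\tilde V}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{rk*}{Remark}

\title{Sharp error bounds for the reproducing kernel Hilbert space\\ compactification of Koopman generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Giannakis and Slawinska approximate the generator of a measure-preserving flow by trace class, skew-adjoint operators $W_\tau$ on reproducing kernel Hilbert spaces (RKHSs). Their main theorem asserts spectral convergence as $\tau\to0^+$, without a rate, for $C^1$ ergodic flows and $C^1$ kernels. We prove a quantitative theorem for every continuous flow on a compact metric space and every invariant measure. It applies to kernels whose RKHS norm satisfies a growth bound along the flow, a property which every kernel acquires after a time average. The $C^1$ hypothesis is replaced by a sharp Dini--Lipschitz condition along orbits. The prediction error is determined up to absolute constants and an additive term $\sqrt\tau$. For $C^s$ kernels and flows it is $O(\tau^{s/(2s+2)})$, and this exponent is optimal. For small $\tau$, the truncations of rank $L$ are as accurate as any approximation of rank $L$, up to a constant factor. We also show that a hypothesis beyond smoothness is needed: the original theorem is false as stated, and any two nontrivial smooth flows admit smooth Markov kernels with unitarily equivalent compactifications.
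\end{abstract}

\section{Introduction}\label{sec:intro}

A flow $\Phi^t$ preserving a probability measure $\mu$ acts on $L^2(\mu)$ by the unitary Koopman operators $U^tf=f\circ\Phi^t$. Their generator $V=\int_\real i\omega\,dE(\omega)$ is skew-adjoint and unbounded, and its spectral measure $E$ may have a continuous part. To predict observables and extract coherent patterns, one would like to replace $V$ by a skew-adjoint operator with a basis of continuous eigenfunctions. We study two questions about such a replacement:
\begin{enumerate}[(i)]
\item \emph{Consistency:} when do its spectral measure and unitary group converge to those of $V$?
\item \emph{Accuracy:} how large is the error at a given level of regularization?
\end{enumerate}

\subsection{Compactification of the generator}\label{sec:compact}

Das, Giannakis and Slawinska \cite{DGS} start from a positive, injective kernel integral operator $G$ on $L^2(\mu)$ and form
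\[
G_\tau=e^{-\tau(G^{-1}-1)},\qquad \symV_\tau=G_\tau^{1/2}VG_\tau^{1/2},\qquad \tau>0.
\]
The operator $\symV_\tau$ is unitarily equivalent to an operator $W_\tau$ on the RKHS associated with $G_\tau$. Their main theorem \cite[Theorem~2]{DGS} concerns an ergodic $C^1$ flow on a manifold and a $C^1$ Markov kernel. It states that $W_\tau$ is of trace class and that $Z(\symV_\tau)\to Z(V)$ strongly for every bounded continuous function $Z$. No rate is given. Their concluding section raises the question of weakening the $C^1$ hypothesis.

The convergence statement needs an additional hypothesis. Consider translation on $\real/3\mathbb Z$, and let $J$ be composition with the map that exchanges the arcs $(0,1)$ and $(1,2)$ by translations. Choose real, smooth, mean-zero functions $f_i$ which vanish near $0,1,2$ and, together with $1$, span a dense subspace of $L^2$. For sufficiently small $c_i>0$, the kernel
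\[
p=1+\sum_i c_i\,(f_i\otimes f_i+Jf_i\otimes Jf_i)
\]
is smooth, positive and Markov, and $G$ is injective. The operator $J$ commutes with $G$ and $VG$, and hence with every $\symV_\tau$. It does not commute with $U^1$, so $e^{\symV_\tau}$ cannot converge to $U^1$. The gap in \cite{DGS} is in step~(b) of the proof of Proposition~19(v), where an RKHS norm is evaluated without its reciprocal-eigenvalue weights.

\subsection{Review of existing methodologies}

Giannakis and Valva \cite{GV1,GV2} smooth a bounded function of $V$ in place of $V$, and \cite{GV1} needs no differentiable structure. These schemes give operators with compact resolvent, and their convergence theorems are qualitative. The example above does not concern them. Regularized generators also underlie the tensor network method of \cite{TN}. In discrete time, spectral measures can be computed by residual and measure-preserving variants of dynamic mode decomposition \cite{CT,Col}.

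Invariance of the RKHS under $U^t$ is a common hypothesis in the error analysis of kernel methods; see \cite{CMPSW}, and \cite{IIS} for exponential norm bounds. Under this hypothesis, Philipp et al.\ \cite{PSWPN} bound the error made by truncating $U^t$, at a fixed time, in a kernel eigenbasis. That result is the closest to our Corollary~\ref{cor:rank}, where we truncate the unbounded generator and then exponentiate. We know of no earlier rate, or lower bound, for the compactification of \cite{DGS}.

Several of our tools have classical origins. Averaging a Hilbert norm along a group is used in \cite{Haase}, and kernels built from time delays appear in \cite{BCGS,DG}. Our commutator estimate is in the spirit of Friedrichs' mollifier lemma \cite{Fr} and Nelson's commutator theorem \cite[Section~X.5]{RS}. That an infinite matrix need not determine a self-adjoint operator goes back to von Neumann \cite{vN}. Ambiguities of finite Koopman matrices are studied in \cite{DL}.

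\subsection{Contributions of this work}

\begin{enumerate}[(i)]
\item We prove convergence of the compactification for a class of \emph{adapted} kernels, with no manifold, ergodicity or Markov hypothesis (Theorem~\ref{thm:main}). The class contains a time average of every kernel (Theorem~\ref{thm:avg}). For smooth flows it contains Sobolev kernels without modification.
\item We replace $C^1$ regularity by a modulus of continuity $o(1/\log(1/|t|))$ along orbits. The modulus $O(1/\log(1/|t|))$ is not sufficient.
\item We prove matching upper and lower bounds for the prediction error of each such kernel. They give optimal rates in $\tau$ and in the rank (Corollaries~\ref{cor:rates} and~\ref{cor:rank}).
\item We show that the failure in Section~\ref{sec:compact} occurs for every nontrivial smooth flow, even with integrally strictly positive-definite kernels (Theorem~\ref{thm:fail}).
\end{enumerate}

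\subsection{Plan of the paper}

Section~\ref{sec:main} states the results, and Section~\ref{sec:tools} contains the operator estimates on which they rest. The proofs are in Sections~\ref{sec:proofmain}--\ref{sec:prooffail}. Section~\ref{sec:examples} gives examples, including those showing sharpness, and Section~\ref{sec:conc} concludes.

\section{Main results}\label{sec:main}

Except in Theorem~\ref{thm:fail}, we work on the support of the invariant measure, under the following assumptions.

\begin{Assumption}\label{A1}
$\Phi^t$, $t\in\real$, is a continuous flow on a compact metric space $X$, and not every point is fixed. The measure $\mu$ is an invariant Borel probability measure with support $X$.
\end{Assumption}

\begin{Assumption}\label{A2}
$p:X\times X\to\real$ is a continuous, symmetric, positive-definite kernel. Its integral operator $G$ on $L^2(\mu)$ is injective and has norm at most $1$.
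\end{Assumption}

The norm bound holds for Markov kernels and can always be arranged by scaling. Unmarked norms and inner products refer to $L^2=L^2(\mu)$. Inner products are conjugate-linear in the first argument.

\paragraph{Kernels and compactified generators.}
Let $\lambda_0\ge\lambda_1\ge\cdots>0$ be the eigenvalues of $G$, with real orthonormal eigenfunctions $\phi_j$. Put
\[
\Lambda=G^{-1},\qquad G_\tau=e^{-\tau(\Lambda-1)},\qquad S_\tau=G_\tau^{1/2}.
\]
By Mercer's theorem, the RKHS of $p$ is $\RKHS=\ran G^{1/2}$, with $\|f\|_\RKHS=\|\Lambda^{1/2}f\|$. The eigenvalues of $G_\tau$ are $O(\lambda_j)$, so $G_\tau$ also has a continuous kernel. Its RKHS is $\RKHS_\tau=\ran S_\tau$, and $S_\tau:L^2\to\RKHS_\tau$ is unitary. Since we regard these spaces as subspaces of $L^2$, the inclusion and Nystr\"om maps of \cite{DGS} can be omitted. The operators of \cite{DGS} are then
\[
W_\tau=G_\tau V\ \text{on }\RKHS_\tau,\qquad
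\symV_\tau=S_\tau VS_\tau=S_\tau^{-1}W_\tau S_\tau\ \text{on }L^2,\qquad
B_\tau=\overline{G_\tau V}\ \text{on }L^2 .
\]
We measure the regularity of $p$ along orbits by the scalar function
\[
\gamma_p(t)=\int_X p(\Phi^tx,x)\,d\mu(x).
\]

\paragraph{Adapted kernels.}
Let $T>0$. We call $p$ \emph{$T$-adapted} if $U^t\RKHS\subseteq\RKHS$ and
\begin{equation}\label{eq:adapted}
\|U^tf\|_\RKHS\le e^{|t|/T}\|f\|_\RKHS,\qquad f\in\RKHS,\ t\in\real.
\end{equation}

\begin{theorem}[Averaged kernels]\label{thm:avg}
Let $k$ be any kernel satisfying Assumption~\ref{A2}, and let $T>0$. Then
\begin{equation}\label{eq:avg}
p(x,y)=\int_\real k(\Phi^sx,\Phi^sy)\,w(s)\,ds,\qquad w(s)=\frac{T}{\pi(T^2+s^2)},
\end{equation}
satisfies Assumption~\ref{A2}, has $\gamma_p=\gamma_k$, and obeys $\|U^tf\|_\RKHS\le(1+|t|/T)\|f\|_\RKHS$. In particular, $p$ is $T$-adapted. It is Markov if $k$ is, and it converges uniformly to $k$ as $T\to0^+$.
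\end{theorem}

\paragraph{Prediction error.}
Let $A_\tau$ stand for either $\symV_\tau$ or $B_\tau$. Statements about $A_\tau$ hold for both choices. The error on the unit ball of $\RKHS$, up to time $T$, is
\[
Q(\tau)=\sup_{|t|\le T}\|U^t-e^{tA_\tau}\|_{\RKHS\to L^2}.
\]
For $A_\tau=B_\tau$, this is the norm that controls the coherent observables of \cite[Corollary~3]{DGS}. For $n\ge0$, let $\Theta_n$ be the spectral projection of $\Lambda$ for $[4^n,4^{n+1})$, which has finite rank. Set
\[
\beta_n=\|V\Theta_n\|,\qquad m(\tau)=\sup_{n\ge0}\,\min\{2^{-n},\,T\tau\,2^n\beta_n\}.
\]
If all $\beta_n$ are finite, then $m(\tau)\to0$ as $\tau\to0^+$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $p$ be $T$-adapted. Then the $\phi_j$ lie in $D(V)$ and span a core for $V$. Suppose also that
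\begin{equation}\label{eq:DL}
\gamma_p(0)-\gamma_p(t)=o\big(1/\log(1/|t|)\big)\qquad\text{as }t\to0 .
\end{equation}
Then the following hold, with limits taken as $\tau\to0^+$.
\begin{enumerate}[(i)]
\item For every $\tau>0$, $\RKHS_\tau\subset D(V)$. The operators $W_\tau$, $\symV_\tau$ and $B_\tau$ are real and of trace class, and the first two are skew-adjoint. All three have the same nonzero eigenvalues, with multiplicities. If $\mu$ is ergodic and $G1=1$, their nullspaces consist of the constants.
\item $A_\tau f\to Vf$ for every $f\in D(V)$.
\item Let $Z:i\real\to\mathbb C$ be bounded and Borel, and suppose that $\omega\mapsto Z(i\omega)$ is continuous $E$-almost everywhere. Then $Z(\symV_\tau)\to Z(V)$ strongly, and $Z(W_\tau)f\to Z(V)f$ in $L^2$ for every $f\in\bigcup_{\tau'>0}\RKHS_{\tau'}$. This includes the spectral projections of Borel sets with $E$-null boundary.
\item If $Z$ is bounded and holomorphic on the strip $|\Real z|<C/T$, then $Z(B_\tau)\to Z(V)$ strongly.
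\item The distance from each point of the spectrum of $V$ to the eigenvalues of $W_\tau$ tends to zero.
\item For $0<\tau\le1$,
\begin{equation}\label{eq:upper}
Q(\tau)\le C\big(m(\tau)+\sqrt\tau\big).
\end{equation}
If in addition $T\beta_0\sqrt\tau\le1$, then
\begin{equation}\label{eq:lower}
m(\tau)\le C\big(Q(\tau)+\sqrt\tau\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rk*}
The statement in \cite{DGS} goes further than (iv) and (v) in two respects. It allows holomorphic $Z$ that are bounded only on $i\real$, and it asserts that the approximating eigenvalue can be chosen continuously in $\tau$. Both assertions fail even for adapted $C^1$ kernels on the circle; see Section~\ref{sec:examples}.
\end{rk*}

For noninteger $s$, $C^s$ denotes the usual H\"older class.

\begin{cor}[Optimal rates]\label{cor:rates}
Under the hypotheses of Theorem~\ref{thm:main}, including \eqref{eq:DL}, for every $s>0$,
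\[
Q(\tau)=O\big(\tau^{s/(2s+2)}\big)\quad\text{if and only if}\quad \beta_n=O(4^{n/s}).
\]
These conditions hold if $\gamma_p$ is $C^s$ near $0$. In all cases, $\limsup_{\tau\to0^+}Q(\tau)/\sqrt\tau=\infty$.
\end{cor}

Every flow and kernel admitted in \cite{DGS} thus gives the rate $\tau^{1/4}$ after the average \eqref{eq:avg}. Section~\ref{sec:examples} shows that the exponent $s/(2s+2)$ cannot be increased for $C^s$ kernels. It also shows how to reach every exponent below $1/2$ for an arbitrary continuous flow.

Computations use the orthogonal projection $\Pi_L$ onto the span of $\phi_0,\dots,\phi_{L-1}$ and the matrix $A_\tau^{(L)}=\Pi_LA_\tau\Pi_L$. This matrix is defined without \eqref{eq:DL}, and also for $\tau=0$.

\begin{cor}[Finite rank]\label{cor:rank}
Let $p$ be $T$-adapted; condition \eqref{eq:DL} is not required. For all $L\ge1$ and $0\le\tau\le1$,
\[
\sqrt{\lambda_L}\le\sup_{|t|\le T}\big\|U^t-e^{tA_\tau^{(L)}}\Pi_L\big\|_{\RKHS\to L^2}\le C\big(\sqrt{\lambda_L}+m(\tau)+\sqrt\tau\big).
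\]
The lower bound holds for every approximation of $U^t$ of rank at most $L$.
\end{cor}

In particular, the limits $L\to\infty$ and $\tau\to0^+$ may be taken jointly, at any relative speed. For averaged kernels we also obtain bounds at all times, and for observables in the RKHS $\RKHS_k$ of the original kernel.

\begin{cor}[Prediction]\label{cor:pred}
Let $p$ be given by \eqref{eq:avg} and satisfy \eqref{eq:DL}. Let $A_\tau=\symV_\tau$ and $0<\tau\le1$.
\begin{enumerate}[(i)]
\item If $Z(i\omega)=\int e^{i\omega t}\,d\nu(t)$ for a complex measure $\nu$, for instance a point mass, then
\[
\|Z(\symV_\tau)-Z(V)\|_{\RKHS\to L^2}\le Q(\tau)\int(1+|t|/T)^2\,d|\nu|(t).
\]
\item For $f\in\RKHS_k$, $|t|\le T$ and $0<h\le T$,
\[
\|U^tf-e^{t\symV_\tau}f\|\le2\sup_{|s|\le h}\|U^sf-f\|+C\sqrt\tau\,(T/h)\,\|f\|_{\RKHS_k}.
\]
\end{enumerate}
\end{cor}

\paragraph{Kernels that are not adapted.}
By a \emph{nontrivial smooth system} we mean a $C^\infty$ flow with a compact forward-invariant manifold $M$, as in \cite[Assumption~1]{DGS}, and an ergodic invariant probability measure on $M$ whose support contains a nonfixed interior point. A kernel $p$ on $M$ is \emph{integrally strictly positive-definite} if $\iint p\,d\nu\,d\nu>0$ for every nonzero finite signed measure $\nu$ on $M$.

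\begin{theorem}[Indistinguishable flows]\label{thm:fail}
Take any two nontrivial smooth systems, and mark the objects of the second by primes. There are $C^\infty$, symmetric, integrally strictly positive-definite Markov kernels $p>0$ on $M$ and $p'>0$ on $M'$, and a unitary $J:L^2(\mu)\to L^2(\mu')$, such that
\[
J\symV_\tau=\symV_\tau'J\quad\text{for all }\tau>0,\qquad JU^t\ne U'^{\,t}J\quad\text{for some }t.
\]
In particular, every nontrivial smooth system has such a kernel for which $e^{t\symV_\tau}$ fails, for some $t$, to converge strongly to $U^t$.
\end{theorem}

For example, a circle rotation and the Lorenz 63 system can have identical compactified generator matrices for every $\tau$.

\section{Commutator estimates for adapted kernels}\label{sec:tools}

Replacing $\Phi^t$ by $\Phi^{Tt}$ leaves $Q$ and $m$ unchanged and reduces all estimates to the case $T=1$. In this section $p$ is $1$-adapted. We use the same symbol for a bounded, densely defined operator and its closure.

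\begin{lemma}\label{lem:comm}
Let $\varphi$ be a Schwartz function on $[0,\infty)$, let $\delta>0$, and put $Y=\varphi(\delta\Lambda)$. Then $Y$ preserves $D(V)$, and
\[
[V,Y]=N_\delta DN_\delta,\qquad N_\delta=(\delta\Lambda)^{1/2}(1+\delta\Lambda)^{-1},
\]
for an operator $D$ with $\|D\|\le C_\varphi$, where $C_\varphi$ depends only on $\varphi$. Consequently,
\begin{equation}\label{eq:comm}
\|[V,Y]\|\le C_\varphi,\qquad \|[V,Y]f\|\le C_\varphi\sqrt\delta\,\|f\|_\RKHS,
\end{equation}
and $[V,Y]\to0$ strongly as $\delta\to0^+$.
\end{lemma}

\begin{proof}
The operators $\Gamma_t=G^{-1/2}U^tG^{1/2}$ form a group. By \eqref{eq:adapted} at times $\pm t$, we have $e^{-2|t|}\le\Gamma_t^*\Gamma_t\le e^{2|t|}$. Since $GU^t=(U^{-t}G)^*$,
\[
[U^t,G]=G^{1/2}D_tG^{1/2},\qquad D_t=\Gamma_t-\Gamma_{-t}^*=\Gamma_{-t}^*(\Gamma_t^*\Gamma_t-1).
\]
Thus $\|D_t\|\le3|t|$ for small $t$. For $K=(1+\delta\Lambda)^{-1}=1-\delta(G+\delta)^{-1}$, it follows that
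\[
[U^t,K]=\delta(G+\delta)^{-1}[U^t,G](G+\delta)^{-1}=N_\delta D_tN_\delta.
\]
The function $x\mapsto\varphi(1/x-1)$ on $(0,1]$ extends to an element of $C_c^\infty(\real)$. Hence $Y=\int\psi(\xi)e^{i\xi K}d\xi$ for a Schwartz function $\psi$ independent of $\delta$. As $N_\delta$ commutes with $K$, Duhamel's formula gives
\[
[U^t,Y]=N_\delta\tilde D_tN_\delta,\qquad
\tilde D_t=i\int_\real\psi(\xi)\int_0^\xi e^{i(\xi-s)K}D_te^{isK}\,ds\,d\xi .
\]
For small $t$, the operators $\tilde D_t/t$ have norm at most $C_\varphi=3\int|\xi\psi(\xi)|\,d\xi$. Let $D$ be a weak limit point as $t\to0$. For $f,g\in D(V)$, passing to the limit in $\langle g,[U^t,Y]f\rangle/t$ yields
\[
-\langle Vg,Yf\rangle-\langle g,YVf\rangle=\langle g,N_\delta DN_\delta f\rangle .
\]
So $Yf\in D(V^*)=D(V)$, and the commutator formula holds. The remaining claims follow because $\|N_\delta\|\le1/2$, $\|N_\delta G^{1/2}\|\le\sqrt\delta$, and $N_\delta\to0$ strongly.
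\end{proof}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix also a smooth function $\kappa:[0,\infty)\to[0,1]$ equal to $1$ on $[1,4]$ and supported in $(1/2,8)$. Put
\[
F_\delta=\chi(\delta\Lambda),\qquad \kappa_n=\kappa(4^{-n}\Lambda),\qquad E_\Omega=E(\{|\omega|>\Omega\}).
\]

\begin{lemma}\label{lem:core}
The $\phi_j$ lie in $D(V)$ and span a core. Moreover, if $\Omega>0$ and $\|\kappa_nE_\Omega\|\le1/2$, then $\beta_n\le2\Omega+C$.
\end{lemma}

\begin{proof}
Since $F_\delta$ has finite rank and $D(V)$ is dense, $\ran F_\delta=F_\delta D(V)$. This space lies in $D(V)$ by Lemma~\ref{lem:comm}, and it contains any given $\phi_j$ for small $\delta$. For $f\in D(V)$ we have $F_\delta f\to f$ and $VF_\delta f=F_\delta Vf+[V,F_\delta]f\to Vf$. This proves the first claim.

A unit vector $\phi\in\ran\Theta_n$ satisfies $\phi=\kappa_n\phi$. Therefore
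\[
V\phi=\kappa_nE_\Omega V\phi+\kappa_n(1-E_\Omega)V\phi+[V,\kappa_n]\phi,
\]
and $\|V\phi\|\le\frac12\|V\phi\|+\Omega+C$.
\end{proof}

\begin{lemma}\label{lem:reg}
Condition \eqref{eq:DL} implies $\log(1+\beta_n)=o(4^n)$. If $\gamma_p$ is $C^s$ near $0$, then $\beta_n=O(4^{n/s})$.
\end{lemma}

\begin{proof}
Consider the finite measure $\sigma=\sum_j\lambda_j\langle\phi_j,E(\cdot)\phi_j\rangle$. Mercer's theorem gives $\gamma_p(t)=\int e^{i\omega t}d\sigma(\omega)$. For an integer $q\ge1$, the central difference of $\gamma_p$ at $0$, of order $2q$ and step $h$, has absolute value
\[
d_q(h)=\int\big(2\sin(\omega h/2)\big)^{2q}\,d\sigma(\omega).
\]
When $|\omega|>\Omega$, the mean of the integrand over $0\le h\le1/\Omega$ is bounded below by a positive constant depending only on $q$. Hence
\[
\|E_\Omega G^{1/2}\|^2\le\|E_\Omega G^{1/2}\|_{\mathrm{HS}}^2=\sigma(\{|\omega|>\Omega\})\le C_q\sup_{0\le h\le1/\Omega}d_q(h).
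\]
Under \eqref{eq:DL}, the right side is $o(1/\log\Omega)$ with $q=1$. In the $C^s$ case, it is $O(\Omega^{-s})$ with $2q>s$.

Now $\|\kappa_nE_\Omega\|\le\|\Lambda^{1/2}\kappa_n\|\,\|G^{1/2}E_\Omega\|\le2^{n+2}\|E_\Omega G^{1/2}\|$. In the first case, Lemma~\ref{lem:core} therefore applies with $\Omega=\exp(\epsilon4^n)$, for any fixed $\epsilon>0$ and all large $n$. In the second case it applies with $\Omega$ a large multiple of $4^{n/s}$.
\end{proof}

The lower bound will use approximate eigenfunctions of $V$ that are also localized in the spectrum of $G$.

\begin{lemma}\label{lem:packet}
There is an absolute constant $C_0$ with the following property. If $\beta_n\ge C_0$, there are a unit vector $g\in\ran\kappa_n$ and a number $\omega\in\real$ such that
\[
|\omega|\ge\beta_n/4,\qquad \|Vg-i\omega g\|\le C_0.
\]
\end{lemma}

\begin{proof}
Put $\Omega=\beta_n/3$. If $\beta_n$ is large, Lemma~\ref{lem:core} gives a unit vector $u=E_\Omega u$ with $\|\kappa_nu\|>1/2$. By \eqref{eq:comm}, $\|[U^t,\kappa_n]\|\le C|t|$, and so $\|\kappa_nU^tu\|^2\ge\frac14-C|t|$ for all $t$.

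Fix a Schwartz function $\theta$ with $\int|\theta|^2=1$ whose Fourier transform is supported in $[-1,1]$. For $b>0$, define
\[
u_\omega=\Big(\frac b{2\pi}\Big)^{1/2}\int_\real e^{-i\omega t}\theta(bt)\,U^tu\,dt .
\]
The spectral measure of $u_\omega$ is carried by $[\omega-b,\omega+b]\setminus[-\Omega,\Omega]$. By Plancherel's theorem,
\[
\int\|u_\omega\|^2d\omega=1,\qquad
\int\|\kappa_nu_\omega\|^2d\omega=b\int|\theta(bt)|^2\|\kappa_nU^tu\|^2dt\ge\frac14-\frac Cb .
\]
Fix an absolute $b$ for which the last quantity exceeds $1/9$. Then $\|\kappa_nu_\omega\|>\|u_\omega\|/3$ for some $\omega$. Since $u_\omega\ne0$, we have $|\omega|\ge\Omega-b$, which is at least $\beta_n/4$ for large $\beta_n$. The identity
\[
(V-i\omega)\kappa_nu_\omega=\kappa_n(V-i\omega)u_\omega+[V,\kappa_n]u_\omega
\]
shows that $g=\kappa_nu_\omega/\|\kappa_nu_\omega\|$ satisfies $\|Vg-i\omega g\|\le3(b+C)$.
\end{proof}

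\section{Proof of Theorems \ref{thm:avg} and \ref{thm:main}}\label{sec:proofmain}

We use the following consequence of the Riesz representation theorem:
\begin{equation}\label{eq:dual}
f\in\RKHS\ \text{and}\ \|f\|_\RKHS\le a\quad\Longleftrightarrow\quad|\langle g,f\rangle|\le a\|G^{1/2}g\|\ \text{ for all }g\in L^2 .
\end{equation}

\paragraph{Proof of Theorem \ref{thm:avg}.}
Let $G_k$ be the integral operator of $k$. The kernel $p$ is continuous, symmetric and positive-definite. By invariance of $\mu$, we have $\gamma_p=\gamma_k$ and $G=\int w(s)U^sG_kU^{-s}ds$. Thus $G$ is Markov if $G_k$ is, and
\begin{equation}\label{eq:Gavg}
\|G^{1/2}g\|^2=\int w(s)\,\|G_k^{1/2}U^{-s}g\|^2\,ds .
\end{equation}
This shows that $G$ is injective and $\|G\|\le1$. The triangle inequality in the plane gives $w(s-t)\le(1+|t|/T)^2w(s)$. Hence $\|G^{1/2}U^{-t}g\|\le(1+|t|/T)\|G^{1/2}g\|$, and \eqref{eq:dual} gives the bound on $\|U^tf\|_\RKHS$. Finally, $w$ is an approximate identity as $T\to0^+$, and $k(\Phi^sx,\Phi^sy)\to k(x,y)$ uniformly as $s\to0$. So $p\to k$ uniformly. \qed

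\paragraph{Proof of Theorem \ref{thm:main}(i)--(v).}
From here to the end of Section~\ref{sec:proofcor} we take $T=1$. The statement about the core is Lemma~\ref{lem:core}.

The rank of $\Theta_n$ is at most $4^{n+1}\tr G$. The trace norm of $VS_\tau\Theta_n$ is therefore at most
\[
4^{n+1}(\tr G)\,\beta_n\,e^{-\tau(4^n-1)/2},
\]
which is summable by Lemma~\ref{lem:reg}. Since $V$ is closed, $VS_\tau$ is everywhere defined and of trace class. So $\symV_\tau$ is real, skew-adjoint and of trace class, as is $W_\tau$. The operator $Y=-(VS_\tau)^*$ extends $S_\tau V$, and
\[
B_\tau=S_\tau Y,\qquad \symV_\tau=YS_\tau .
\]
Thus $B_\tau$ is of trace class and has the same nonzero eigenvalues as $\symV_\tau$, with multiplicities. We have $\ker W_\tau=\ker V\cap\RKHS_\tau$. Also $\ker B_\tau=(\ran VS_\tau)^\perp=\ker V$, because $\RKHS_\tau$ is a core. This proves (i).

Let $\tau\le1$. On $D(V)$ we can write
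\begin{equation}\label{eq:R}
A_\tau=G_\tau V+R_\tau,\qquad\|R_\tau\|\le C,\qquad\|R_\tau f\|\le C\sqrt\tau\,\|f\|_\RKHS .
\end{equation}
Here $R_\tau=0$ for $B_\tau$, and $R_\tau=S_\tau[V,S_\tau]$ for $\symV_\tau$. The bounds follow from Lemma~\ref{lem:comm} with $\varphi(x)=e^{-x/2}$ and $\delta=\tau$. That lemma also gives $R_\tau\to0$ strongly, which proves (ii). Since $\symV_\tau$ is skew-symmetric and $\|B_\tau-\symV_\tau\|\le C$, we also get
\begin{equation}\label{eq:stab}
\|A_\tau+A_\tau^*\|\le C,\qquad\|e^{tA_\tau}\|\le e^{C|t|}.
\end{equation}

Skew-adjoint operators that converge pointwise on a common core converge in the strong resolvent sense, and their bounded continuous functions then converge strongly \cite[Theorems~VIII.20 and VIII.25]{RS}. By (ii), this applies to $\symV_\tau$ and $V$. In particular, the scalar spectral measures of each $f\in L^2$ converge weakly. Given $Z$ as in (iii) and $\epsilon>0$, choose a bounded continuous $Z_1$ with $\|(Z-Z_1)(V)f\|<\epsilon$. The function $|Z-Z_1|^2$ is continuous almost everywhere for the limiting measure. Hence $\|(Z-Z_1)(\symV_\tau)f\|<\epsilon$ for small $\tau$, and it follows that $Z(\symV_\tau)f\to Z(V)f$. If $f\in\RKHS_{\tau'}$, then $S_\tau^{-1}f\to f$ by dominated convergence. So
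\[
Z(W_\tau)f=S_\tau Z(\symV_\tau)S_\tau^{-1}f\to Z(V)f,
\]
which completes (iii).

For (iv) we use the Crouzeix--Palencia theorem \cite{CP}: if $Z$ is holomorphic near the closed numerical range of a bounded operator $B$, then $\|Z(B)\|$ is at most $1+\sqrt2$ times the supremum of $|Z|$ on that set. By \eqref{eq:stab}, the operators $Z(B_\tau)$ are uniformly bounded. Since $B_\tau S_\tau=S_\tau\symV_\tau$, they agree with $Z(W_\tau)$ on the dense span of the $\phi_j$. Now (iii) gives (iv).

For (v), apply (iii) to a continuous bump function $Z$ centered at the given point. Then $Z(V)\ne0$, so $Z(\symV_\tau)\ne0$ for small $\tau$. The compact operator $\symV_\tau$ must then have an eigenvalue in the support of $Z$.

\paragraph{Proof of the upper bound \eqref{eq:upper}.}
Let $f\in\RKHS$, $\delta\ge\tau$ and $|t|\le1$. Put $u(t)=U^tf$ and $v(t)=F_\delta u(t)$. Then
\[
\|v\|_\RKHS\le\|u\|_\RKHS\le e\|f\|_\RKHS,\qquad\|u-v\|\le\sqrt\delta\,\|u\|_\RKHS .
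\]
The operator $F_\delta V=-(VF_\delta)^*$ is bounded, and $v'=F_\delta Vu$. By \eqref{eq:R},
\[
v'-A_\tau v=(1-G_\tau)F_\delta Vu-G_\tau[V,F_\delta]u-R_\tau v .
\]
The last two terms have norm at most $C\sqrt\delta\|f\|_\RKHS$. Duhamel's formula and \eqref{eq:stab} give
\begin{equation}\label{eq:duhamel}
\|U^tf-e^{tA_\tau}f\|\le C\sqrt\delta\,\|f\|_\RKHS+C\sup_{|s|\le1}\|(1-G_\tau)F_\delta Vu(s)\|.
\end{equation}

Suppose now that $\sqrt\delta\ge2m(\tau)+\sqrt\tau$. Only the indices with $4^n\le2/\delta$ can have $F_\delta\Theta_n\ne0$. These satisfy $2^{-n}>m(\tau)$, and so $\tau2^n\beta_n\le m(\tau)$ by the definition of $m$. From $\Theta_nV=\Theta_nV\kappa_n-\Theta_n[V,\kappa_n]$ and \eqref{eq:comm} we obtain
\[
\|\Theta_nVu\|\le\beta_n\|\kappa_nu\|+C2^{-n}\|u\|_\RKHS .
\]
We also have $\|(1-G_\tau)\Theta_n\|\le\tau4^{n+1}$ and $\sum_n4^n\|\kappa_nu\|^2\le C\|u\|_\RKHS^2$. By orthogonality of the $\Theta_n$,
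\[
\|(1-G_\tau)F_\delta Vu\|^2
\le C\sum_{4^n\le2/\delta}\Big((\tau2^n\beta_n)^2\,4^n\|\kappa_nu\|^2+\tau^24^n\|u\|_\RKHS^2\Big)
\le C\Big(m(\tau)^2+\frac{\tau^2}\delta\Big)\|u\|_\RKHS^2 .
\]
This is at most $C\delta\|f\|_\RKHS^2$. Hence the right side of \eqref{eq:duhamel} is at most $C\sqrt\delta\|f\|_\RKHS$. Taking $\sqrt\delta=2m(\tau)+\sqrt\tau$ proves \eqref{eq:upper}.

\paragraph{Proof of the lower bound \eqref{eq:lower}.}
We bound each term $m_n=\min\{2^{-n},\tau2^n\beta_n\}$. Let $C_1\ge C_0$ be a large absolute constant, to be fixed below. If $n=0$ or $\tau4^n>1$, then $m_n\le\sqrt\tau$. If $\beta_n\le C_1$, then $m_n\le\sqrt{\tau\beta_n}\le\sqrt{C_1\tau}$. We may therefore assume that
\[
n\ge1,\qquad d:=\tau4^n\le1,\qquad\beta_n>C_1 .
\]
Take $g$ and $\omega$ from Lemma~\ref{lem:packet}, and put $y=(1-G_\tau)g$. On $\ran\kappa_n$ we have $4^n/4\le\Lambda-1\le8\cdot4^n$. Therefore
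\begin{equation}\label{eq:y}
\|g\|_\RKHS\le C2^n,\qquad\|y\|\le8d,\qquad\langle y,g\rangle\ge d/8 .
\end{equation}
For $0\le t\le1$, the error $r(t)=U^tg-e^{tA_\tau}g$ satisfies $\|r(t)\|\le C2^nQ(\tau)$ and $r'=A_\tau r+(V-A_\tau)U^tg$. Let $z(t)=e^{-i\omega t}\langle g,r(t)\rangle$. Then $z(0)=0$, and
\[
z'(t)=e^{-i\omega t}\Big(\langle(A_\tau^*+i\omega)g,r(t)\rangle+\langle y,U^tVg\rangle-\langle g,R_\tau U^tg\rangle\Big).
\]
We estimate the three terms, with absolute implied constants. Since $Vg=i\omega g+O(1)$, equations \eqref{eq:R} and \eqref{eq:stab} give
\[
(A_\tau^*+i\omega)g=i\omega y+O(1),\qquad
e^{-i\omega t}U^tVg=i\omega g+O(1+|\omega|t),\qquad
R_\tau U^tg=O(2^n\sqrt\tau).
\]
The middle estimate uses $e^{-i\omega t}U^tg=g+O(t)$. Consequently,
\[
z'(t)=i\omega\langle y,g\rangle+O\big(d(1+|\omega|t)\big)+O\Big(2^n(1+|\omega|d)\big(Q(\tau)+\sqrt\tau\big)\Big).
\]
Average this over $[0,t_0]$, where $t_0\le1$. Using $|z(t_0)|\le C2^nQ(\tau)$ and \eqref{eq:y}, we find
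\[
\frac{|\omega|d}8\le Cd(1+|\omega|t_0)+\frac C{t_0}\,2^n(1+|\omega|d)\big(Q(\tau)+\sqrt\tau\big).
\]
Recall that $|\omega|\ge C_1/4$. Fix $t_0$ small and $C_1$ large, so that the first term on the right is at most $|\omega|d/16$. Then
\[
Q(\tau)+\sqrt\tau\ge c\,2^{-n}\frac{|\omega|d}{1+|\omega|d}\ge c\,m_n,
\]
because $|\omega|\ge\beta_n/4$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Corollaries \ref{cor:rates}--\ref{cor:pred}}\label{sec:proofcor}

\paragraph{Proof of Corollary \ref{cor:rates}.}
Let $0<\alpha\le1/2$. By Theorem~\ref{thm:main}(vi), $Q(\tau)=O(\tau^\alpha)$ if and only if $m(\tau)=O(\tau^\alpha)$. We claim that this is equivalent to $\beta_n=O(2^{n(1/\alpha-2)})$. Sufficiency follows from $\min\{x,y\}\le x^{1-\alpha}y^\alpha$. Conversely, suppose that $m(\tau)\le K\tau^\alpha$ for small $\tau$. For large $n$, choose $\tau$ with $K\tau^\alpha=2^{-n-1}$. Then $\tau2^n\beta_n\le2^{-n-1}$, which proves the claim. Taking $\alpha=s/(2s+2)$ and using Lemma~\ref{lem:reg} gives the first two assertions.

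If $Q(\tau)=O(\sqrt\tau)$, the claim shows that $\beta_n$ is bounded. For $|l-n|\ge2$, Lemma~\ref{lem:comm} gives
\[
\|\Theta_lV\Theta_n\|=\|\Theta_l[V,\kappa_n]\Theta_n\|\le C\|\Theta_lN_{4^{-n}}\|\le C2^{-|l-n|}.
\]
The remaining blocks have norm at most $\sup_n\beta_n$. By Schur's test $V$ is bounded, so $\|U^t-1\|\to0$ as $t\to0$. However, a nonfixed point is moved by $\Phi^t$ for arbitrarily small $t$, and it then has a neighborhood disjoint from its image. The indicator function of that neighborhood shows that $\|U^t-1\|\ge\sqrt2$, a contradiction. \qed

\paragraph{Proof of Corollary \ref{cor:rank}.}
The singular values of $U^t:\RKHS\to L^2$ are $\sqrt{\lambda_j}$. This gives the lower bound for every approximation of rank at most $L$.

Formula \eqref{eq:R} holds on $D(V)$ without \eqref{eq:DL}, and also for $\tau=0$. It implies \eqref{eq:stab} for $A_\tau^{(L)}$. Repeat the proof of \eqref{eq:upper} with $\sqrt\delta=2\sqrt{\lambda_L}+2m(\tau)+\sqrt\tau$. Now $F_\delta=\Pi_LF_\delta$, so
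\[
v'-A_\tau^{(L)}v=\Pi_L(v'-A_\tau v),\qquad\|\Pi_Lf-v(0)\|\le\|f-v(0)\|.
\]
The same estimates bound the error by $C\sqrt\delta\|f\|_\RKHS$. \qed

\paragraph{Proof of Corollary \ref{cor:pred}.}
For $t\ne0$, put $N=\lceil|t|\rceil$ and $s=t/N$. Then
\[
U^t-e^{t\symV_\tau}=\sum_{j=0}^{N-1}e^{(N-1-j)s\symV_\tau}\big(U^s-e^{s\symV_\tau}\big)U^{js}.
\]
By Theorem~\ref{thm:avg}, the $j$th term has norm at most $(1+j)Q(\tau)$ from $\RKHS$ to $L^2$. The sum is at most $(1+|t|)^2Q(\tau)$. Integration against $\nu$ proves (i).

For (ii), put $f_\rho=\int\rho(s)U^sf\,ds$ for $\rho\in C_c^\infty(\real)$. Then $Vf_\rho=-f_{\rho'}$. By \eqref{eq:dual}, \eqref{eq:Gavg} and the Cauchy--Schwarz inequality,
\[
\|f_\rho\|_\RKHS\le\Big(\int\frac{|\rho|^2}w\Big)^{1/2}\|f\|_{\RKHS_k}.
\]
Let $\rho$ be a fixed smooth probability density, rescaled to have support in $[-h,h]$. Then
\[
\|f_\rho\|_\RKHS\le Ch^{-1/2}\|f\|_{\RKHS_k},\qquad\|Vf_\rho\|_\RKHS\le Ch^{-3/2}\|f\|_{\RKHS_k}.
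\]
Apply \eqref{eq:duhamel} to $f_\rho$ with $\delta=\tau/h$, and use $\|(1-G_\tau)F_\delta\|_{\RKHS\to L^2}\le\tau\sqrt{2/\delta}$. The error for $f_\rho$ is at most $C\sqrt\tau\,h^{-1}\|f\|_{\RKHS_k}$. By unitarity, the error for $f-f_\rho$ is at most $2\sup_{|s|\le h}\|U^sf-f\|$. \qed

\section{Proof of Theorem \ref{thm:fail}}\label{sec:prooffail}

We construct dense families of smooth functions on $M$ and $M'$ in which all powers of $V$ and $V'$ have the same matrix elements. Let $\mathcal E=C^\infty(M;\real)\oplus C^\infty(M';\real)$. For $u=(f,f')$ and $v=(g,g')$ in $\mathcal E$, set
\[
b_l(u,v)=\langle f,V^lg\rangle_\mu-\langle f',V'^{\,l}g'\rangle_{\mu'} .
\]
Then $b_l(v,u)=(-1)^lb_l(u,v)$. We call a tuple $(u_1,\dots,u_n)$ \emph{$k$-matched} if all its component functions have mean zero and $b_l(u_i,u_j)=0$ for all $i,j$ and $0\le l\le k$.

Near a nonfixed interior point of the support of $\mu$, choose coordinates $(t,y)$, with $|t|<\ell$, in which the vector field is $\partial_t$. Let $\zeta(y)$ be a real bump function that is nonzero at that point; in dimension one, $\zeta$ is a constant. By invariance of $\mu$, the functional $\xi\mapsto\int\xi(t)\zeta(y)^2d\mu$ on $C_c^\infty(-\ell,\ell)$ annihilates derivatives. It is therefore a positive multiple of $\int\xi\,dt$. After normalizing $\zeta$, the map $\iota\xi=\xi(t)\zeta(y)$ preserves $L^2$ inner products and intertwines $d/dt$ with $V$. Define $\iota'$ in the same way, with the same $\ell$.

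\begin{lemma}\label{lem:raise}
Let $k\ge2$, and let $(u_1,\dots,u_n)$ be $(k-1)$-matched. There is $h\in\mathcal E^n$, arbitrarily small in $C^{\lfloor k/2\rfloor-1}$, such that $(u_1+h_1,\dots,u_n+h_n)$ is $k$-matched. We may require $h$ to satisfy any given finite set of homogeneous linear conditions.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the space of tuples $(D_0,\dots,D_k)$ of real $n\times n$ matrices with $D_l^\top=(-1)^lD_l$. For $\xi\in C_c^\infty(\real;\real^n)$, let $\mathbf m(\xi)\in\mathcal A$ have the entries $\int\xi_i\xi_j^{(l)}dt$. The image of $\mathbf m$ is a convex cone, because we can multiply $\xi$ by scalars and add translates with disjoint supports.

This cone spans $\mathcal A$. Indeed, suppose that $(D_l)\in\mathcal A$ is orthogonal to it. Then the formally symmetric operator $\sum_lD_l\partial_t^l$ has zero quadratic form. By polarization the operator vanishes, so every $D_l$ is zero. Each element of $\mathcal A$ is therefore a difference of two elements of the cone. Choose $\xi$ and $\eta$ with
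\[
\mathbf m(\xi)-\mathbf m(\eta)=\big(0,\dots,0,-[b_k(u_i,u_j)]\big).
\]
For distinct points $t_0,\dots,t_q\in(-\ell,\ell)$, a unit vector $(a_0,\dots,a_q)\in\real^{q+1}$ and large $\Omega$, define
\[
h_i=\Omega^{(1-k)/2}\sum_{\alpha=0}^qa_\alpha\Big(\iota\big[\xi_i(\Omega(\cdot-t_\alpha))\big],\ \iota'\big[\eta_i(\Omega(\cdot-t_\alpha))\big]\Big).
\]
The translates have disjoint supports, so $b_l(h_i,h_j)=\Omega^{l-k}\int(\xi_i\xi_j^{(l)}-\eta_i\eta_j^{(l)})\,dt$. This equals $0$ for $l<k$ and $-b_k(u_i,u_j)$ for $l=k$.

It remains to impose the given conditions, the mean-zero conditions, and $b_l(h_i,u_j)=0$ for all $i,j$ and $l\le k$. These are homogeneous and linear in $(a_\alpha)$. If $q$ is their total number, they have a unit solution for each $\Omega$. With $q$ fixed, $\|h_i\|_{C^r}=O(\Omega^{r+(1-k)/2})$. For $r=\lfloor k/2\rfloor-1$, this tends to zero as $\Omega\to\infty$.
\end{proof}

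\begin{lemma}\label{lem:add}
Let $N\ge1$, let $(u_1,\dots,u_n)$ be $2N$-matched, and let $f\in C^\infty(M;\real)$ have mean zero. There is $u\in\mathcal E$, with first component arbitrarily close to $f$ in the uniform norm, such that $(u_1,\dots,u_n,u)$ is $N$-matched. The same holds with the two systems exchanged.
\end{lemma}

\begin{proof}
Write $u_i=(f_i,f_i')$. The families $\{V^lf_i\}$ and $\{V'^{\,l}f_i'\}$, with $i\le n$ and $l\le N$, have equal Gram matrices. Write $f=\sum a_{il}V^lf_i+z$, with $z$ orthogonal to the first family. Choose a real, smooth, mean-zero function $z'$ orthogonal to the second family, with $\|z'\|=\|z\|$. Put $f'=\sum a_{il}V'^{\,l}f_i'+z'$ and $u=(f,f')$.

Then $b_l(u,u_i)=0$ for $l\le N$, and $b_0(u,u)=0$. Also $b_1(u,u)=0$ by antisymmetry. Apply Lemma~\ref{lem:raise} to the single vector $u$ for $k=2,\dots,N$. Each time, require the perturbation $h$ to satisfy $b_l(h,u_i)=0$ for $i\le n$ and $l\le N$.
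\end{proof}

\paragraph{Proof of Theorem \ref{thm:fail}.}
Choose real, smooth, mean-zero functions $f,f'$ of unit $L^2$ norm with $\|Vf\|\ne\|V'f'\|$. A rapidly oscillating function in the range of $\iota'$ will serve for $f'$. The two autocorrelation functions have different second derivatives at $0$. So for some $t$,
\begin{equation}\label{eq:differ}
\langle f,U^tf\rangle_\mu\ne\langle f',U'^{\,t}f'\rangle_{\mu'} .
\end{equation}
Choose $\epsilon>0$ so that \eqref{eq:differ} persists under perturbations of uniform norm at most $\epsilon$. The vector $u_1=(f,f')$ is $1$-matched.

Suppose that we have a $(2n-1)$-matched $n$-tuple. Apply Lemma~\ref{lem:raise} for $k=2n,\dots,4n+2$, changing each entry by less than $2^{-n}\epsilon$ in total in $C^{n-1}$. Then use Lemma~\ref{lem:add} to obtain a $(2n+1)$-matched $(n+1)$-tuple. One component of its last entry can be placed within uniform distance $2^{-n}$ of a prescribed target. We let the targets run, each infinitely often, through countable uniformly dense sets of real, smooth, mean-zero functions on $M$ and on $M'$.

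Each entry converges in $C^\infty$ to a limit $(f_i,f_i')$, and all the forms $b_l$ vanish on these limits. The functions $1,f_1,f_2,\dots$ span a dense subspace of $C(M)$, and likewise on $M'$. Since $b_0$ vanishes, the assignment $1\mapsto1$, $f_i\mapsto f_i'$ extends to a unitary operator $J$. Since $b_1$ vanishes, $JVf_i=V'f_i'$. By \eqref{eq:differ} for $(f_1,f_1')$, we have $JU^t\ne U'^{\,t}J$.

Choose $c_i>0$ with $\sum_ic_i(\|f_i\|_{C^i}^2+\|f_i'\|_{C^i}^2)<1/2$, and put
\[
p=1+\sum_ic_i\,f_i\otimes f_i,\qquad p'=1+\sum_ic_i\,f_i'\otimes f_i' .
\]
These kernels are smooth, symmetric, positive and Markov. For a nonzero signed measure $\nu$, density gives
\[
\iint p\,d\nu\,d\nu=\nu(M)^2+\sum_ic_i\Big(\int f_i\,d\nu\Big)^2>0,
\]
and the same holds for $p'$. In particular, both kernels satisfy \cite[Assumption~2]{DGS}. Term by term, $JG=G'J$ and $JVG=V'G'J$. Now $\symV_\tau=S_\tau(VG)(G^{-1}S_\tau)$, and the outer factors are bounded functions of $G$. Hence $J\symV_\tau=\symV_\tau'J$.

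If both $e^{t\symV_\tau}\to U^t$ and $e^{t\symV'_\tau}\to U'^{\,t}$ strongly, we would have $JU^t=U'^{\,t}J$. Taking the two systems to be the same proves the last assertion. \qed

\section{Examples and discussion}\label{sec:examples}

\paragraph{Sobolev kernels.}
Let $X\subset\real^d$ be invariant under a smooth vector field, which we may take to have compact support. Let $r>d/2$ be an integer. The standard energy estimate for transport equations gives $\|f\circ\Phi^t\|_{H^r}\le e^{|t|/T}\|f\|_{H^r}$ for some $T>0$. This bound passes to the quotient norm on restrictions to $X$. The reproducing kernel of $H^r(\real^d)$, restricted to $X$ and scaled so that $\|G\|\le1$, is thus adapted without averaging. Corollary~\ref{cor:rates} applies for every $s<2r-d$, even when $X$ is fractal.

\paragraph{Arbitrary continuous flows.}
Let $k$ satisfy Assumption~\ref{A2}, and let $\rho$ be the standard Gaussian density. The kernel $\iint\rho(s)\rho(s')k(\Phi^sx,\Phi^{s'}y)\,ds\,ds'$ has integral operator $e^{V^2/2}G_ke^{V^2/2}$, so it also satisfies Assumption~\ref{A2}. This operation multiplies the measure $\sigma$ of Lemma~\ref{lem:reg} by $e^{-\omega^2}$, which makes $\gamma$ smooth. After the average \eqref{eq:avg}, we obtain $Q(\tau)=O(\tau^\alpha)$ for every $\alpha<1/2$.

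\paragraph{Gaussian kernels.}
Adaptedness is not the only route to qualitative convergence. If $VG$ is bounded and everywhere defined, then $\symV_\tau Gf=S_\tau(VG)S_\tau f\to VGf$. Strong resolvent convergence follows whenever $\ran G$ is a core.

This covers the bistochastic normalization, used in \cite{DGS}, of a fixed-bandwidth Gaussian kernel $k$ on an embedded manifold $M$. In that case $\ran G=a\,G_k\mathcal D$, where $a$ is a positive $C^1$ function and $\mathcal D$ is dense in $L^2$. The graph closure of this space contains $a\RKHS_k$, because $G_k\mathcal D$ is dense in $\RKHS_k$ and $\RKHS_k$ embeds continuously in $D(V)$. The Gaussian RKHS is dense in $C^1(M)$, and $C^1(M)$ is a core because it is dense and forward invariant.

\paragraph{Sharpness of the exponent and of condition \eqref{eq:DL}.}
The remaining examples use the unit-speed rotation of $\real/2\pi\mathbb Z$. For positive numbers $a_j$ with $\sum_ja_j<1/2$, the kernel
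\begin{equation}\label{eq:circle}
p(x,y)=1+2\sum_{j\ge1}a_j\cos j(x-y)
\end{equation}
is positive, Markov and $T$-adapted for every $T$. Below, $\epsilon>0$ is small, and unspecified coefficients equal $\epsilon e^{-j}$.

Let $s'>s$, and take $a_j=\epsilon j^{-s'}$ when $j$ is a power of $2$. The kernel is $C^s$, and $\limsup_n4^{-n/s'}\beta_n>0$. By Corollary~\ref{cor:rates}, $Q(\tau)$ is not $O(\tau^\alpha)$ for any $\alpha>s'/(2s'+2)$. Since $s'$ can be arbitrarily close to $s$, the exponent $s/(2s+2)$ is optimal.

Next take $a_j=\epsilon2^{-n}$ for $j=2^{2^n}$. Splitting the series at $j=|t|^{-1/2}$ gives $\gamma_p(0)-\gamma_p(t)=O(1/\log(1/|t|))$. The eigenfrequencies $je^{\tau(1-1/a_j)}$ of $\symV_\tau$ are unbounded when $\tau<\epsilon\log2$. So $o$ cannot be replaced by $O$ in \eqref{eq:DL}.

\paragraph{Holomorphic functions bounded only on the axis.}
Take $a_j=\epsilon j^{-4}$ in \eqref{eq:circle}, and write $g_j=e^{\tau(1-1/a_j)}$. Consider pairs $(j,l)=(j_n,j_n^2)$, where $j_n$ increases rapidly. There is $\tau_n\to0$ at which $jg_j=lg_l$, and this common value is asymptotic to $j_n$. Modify $G$ by rotating its eigenvectors $e^{ijx},e^{ilx}$, and likewise their conjugates, through an angle $\theta_n$. In the rotated basis of this invariant plane,
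\[
-iB_{\tau_n}=jg_jI+(l-j)\theta_n\begin{pmatrix}0&g_j\\ g_l&0\end{pmatrix}+O(\theta_n^2)
\]
as $\theta_n\to0$ with $n$ fixed. For small $\theta_n\ne0$, there are two distinct eigenfrequencies $\omega_n^\pm$ near $jg_j$. Their eigenprojections have norm at least $\frac13\sqrt{g_j/g_l}=\frac13\sqrt{j_n}$. If the angles are small enough, the kernel remains $C^1$, positive and $1$-adapted.

By Carleman's theorem \cite{Car}, every continuous function on a line is a uniform limit of entire functions. Hence there is an entire $Z$, bounded on $i\real$, with $|Z(i\omega_n^+)-Z(i\omega_n^-)|\ge1$ for all $n$. Then $\|Z(B_{\tau_n})\|\to\infty$, which rules out strong convergence.

\paragraph{Continuous eigenvalue curves.}
Let $\mathbf a$ be the annihilation operator on $\ell^2(\mathbb N_0)$. The operator $(\mathbf a+1)^*(\mathbf a+1)+1$ is unitarily equivalent to $\mathbf a^*\mathbf a+1$, whose eigenvalues are $1,2,\dots$. So the positive-frequency subspace of the circle has an orthonormal basis $e_0,e_1,\dots$ in which $-iV$ is tridiagonal, with diagonal entries $j+2$ and off-diagonal entries $\sqrt{j+1}$.

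Let $G1=1$, and give $e_j$ and $\bar e_j$ the eigenvalue $\epsilon(j+1)^{-4}$. Then $\RKHS=D(V^2)$, so the kernel is $C^1$, and it is positive for small $\epsilon$. The matrix of $G^{-1/2}[V,G]G^{-1/2}$ is tridiagonal with bounded entries, so the kernel is adapted by Gr\"onwall's inequality. The positive eigenfrequencies of $\symV_\tau$ are eigenvalues of an irreducible Jacobi matrix, and are therefore simple for every $\tau$. As $\symV_\tau$ is norm continuous for $\tau>0$, a continuous positive eigenfrequency curve must be the $q$th largest eigenfrequency for a fixed $q$. By Theorem~\ref{thm:main}(v), this tends to infinity as $\tau\to0^+$. So no continuous curve converges to the eigenfrequency $1$.

\section{Concluding remarks}\label{sec:conc}

Smoothness of the kernel does not ensure that the compactified generators converge to the Koopman generator. The growth bound \eqref{eq:adapted} ensures it under a logarithmic continuity condition, and it can always be arranged by averaging. The prediction error is then governed by the numbers $\|V\Theta_n\|$.

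Our bounds concern operators defined by the invariant measure, and they do not include sampling errors. The lower bound is for the time interval $[-T,T]$, and we do not claim that the estimates of Corollary~\ref{cor:pred} are sharp. For Gaussian kernels without averaging, we have proved convergence but no rate.

\end{document}
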